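\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\val}[1]{\langle #1\rangle}

\title[A counting proof for bisymmetric means]{A counting proof of the regularity-free characterization of bisymmetric means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kiss and Okamura that reflexivity, bisymmetry and strict increase characterize the weighted quasi-arithmetic means on a real interval.
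The generator is defined directly, as a limit of proportions, and is then seen to be continuous and injective.
The argument needs no fixed-point theorem, no solution of Jensen's equation, and neither the symmetric nor the continuous case of the theorem.
The same construction gives the characterization in every finite arity.
\end{abstract}

\maketitle

\section{Introduction}

Weighted quasi-arithmetic means are the operations obtained from the averages $ps+(1-p)t$, $0<p<1$, by a continuous strictly increasing change of variable.
Acz\'el~\cite{Aczel1948} characterized them among continuous operations, and Kiss and Okamura~\cite{KissOkamura} recently showed that his continuity hypothesis is redundant.
The purpose of this note is to prove their theorem from first principles by a simpler argument.

Throughout, $I$ is a non-degenerate real interval.
An operation $M:I^2\to I$ is
\begin{itemize}
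\item \emph{reflexive} if $M(x,x)=x$,
\item \emph{symmetric} if $M(x,y)=M(y,x)$,
\item \emph{bisymmetric} if $M(M(x,y),M(u,v))=M(M(x,u),M(y,v))$,
\end{itemize}
in each case for all values of the variables.

\begin{thm}[Kiss and Okamura~{\cite[Theorem~1.1]{KissOkamura}}]\label{thm:main}
If $M:I^2\to I$ is reflexive, bisymmetric and strictly increasing in each variable, then
\begin{equation}\label{eq:main}
 M(x,y)=\varphi^{-1}\bigl(p\varphi(x)+(1-p)\varphi(y)\bigr),
 \qquad x,y\in I,
\end{equation}
for some $p\in(0,1)$ and some continuous strictly increasing $\varphi:I\to\R$.
Hence $M$ is continuous.
The weight $p$ is determined by $M$, and so is the generator $\varphi$, up to replacing it by $\alpha\varphi+\beta$ with $\alpha>0$.
\end{thm}

The idea is to measure a point $x$ of a subinterval $[a,b]$ against the two endpoints.
Iterating the symmetric operation
\[ x*y=M(M(a,x),M(y,a)) \]
assigns a value to every list of $N=2^n$ points.
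We define $\varphi(x)$ as the limiting proportion of $b$'s that a list of $a$'s and $b$'s must contain in order to balance the list $(x,\ldots,x)$.
A uniqueness property of this function gives
\[ \varphi(M(x,y))=p\varphi(x)+(1-p)\varphi(y),\qquad p=\varphi(M(b,a))\in[0,1]. \]
Up to this point $\varphi$ is only known to be nondecreasing, and the topology of $[a,b]$ has played no part.
Connectedness then rules out $p=0$ and $p=1$, which makes $\varphi$ continuous, and the countability of $\Q$ makes it injective.

The higher-arity theorem follows from the same uniqueness property.
An operation $F:I^n\to I$ is called reflexive if $F(x,\ldots,x)=x$ for all $x$.
It is called bisymmetric if $F(F(\bm r_1),\ldots,F(\bm r_n))=F(F(\bm c_1),\ldots,F(\bm c_n))$ whenever the $\bm r_i$ are the rows and the $\bm c_j$ the columns of an $n\times n$ matrix over $I$.

\begin{thm}[Kiss and Okamura~{\cite[Theorem~1.2]{KissOkamura}}]\label{thm:nary}
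For $n\geq2$, the reflexive, bisymmetric operations $F:I^n\to I$ that are strictly increasing in each variable are exactly those of the form
\begin{equation}\label{eq:nary}
 F(x_1,\ldots,x_n)=\varphi^{-1}\Bigl(\sum_{i=1}^n\lambda_i\varphi(x_i)\Bigr),
\end{equation}
where $\lambda_i>0$, $\sum_i\lambda_i=1$, and $\varphi:I\to\R$ is continuous and strictly increasing.
Such an $F$ is continuous, determines the $\lambda_i$, and determines $\varphi$ up to a positive affine change.
\end{thm}

Earlier proofs and the origins of the ideas used here are discussed in Section~\ref{sec:history}.
The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:generator}, and Theorem~\ref{thm:nary} is deduced in Section~\ref{sec:nary}.
Section~\ref{sec:remarks} comments on other ordered sets.

\section{History of the problem}\label{sec:history}

Quasi-arithmetic means were first axiomatized, as families with one member of each arity, by Kolmogorov~\cite{Kolmogorov1930}, Nagumo~\cite{Nagumo1930} and de~Finetti~\cite{deFinetti1931}.
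Acz\'el~\cite{Aczel1948} treated a single continuous bisymmetric operation.
In the symmetric case he built $\varphi^{-1}$ on the dyadic rationals.
He reduced the general case to that one by means of an auxiliary symmetric mean, whose value at $(x,y)$ is a fixed point of
\[ \Phi_{x,y}(t)=M(M(t,x),M(y,t)). \]

Burai, Kiss and Szokol~\cite{BKS2021} removed continuity in the symmetric case.
They showed that the image of Acz\'el's dyadic map has no gap, by translating a supposed gap along uncountably many two-sided accumulation points of the image.
They later obtained the representation when symmetry holds at one pair of distinct points~\cite{BKS2023}, and when certain other word equalities hold~\cite{BKS2026}.
Kiss and Shulman~\cite{KissShulman} settled the symmetric case in all arities, and Kiss~\cite{Kiss2026} showed that continuity can fail without reflexivity.

The proof of Theorem~\ref{thm:main} in~\cite{KissOkamura}, the only earlier one known to us, follows Acz\'el's reduction.
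It obtains a fixed point of $\Phi_{x,y}$ from Tarski's theorem, proves that it is unique, and verifies that the resulting mean satisfies the hypotheses of~\cite{BKS2021}.
It then applies that theorem, with the dyadic construction and gap argument behind it, and solves Jensen's equation in two variables to recover $M$.

We construct $\varphi$ instead of $\varphi^{-1}$ and postpone its injectivity to the end.
For this an auxiliary operation need not be reflexive, so the explicit expression $x*y=\Phi_{x,y}(a)$ can replace the fixed point.

No result from the literature is assumed below, but several ideas are borrowed.
The expression $\Phi_{x,y}$ is Acz\'el's, and identity~\eqref{eq:interchange} is a special case of~\cite[Lemma~3.1]{KissOkamura}.
Positions of equal weight in an iterated mean, such as those of $x$ and $y$ in $x*y$, are used to compare sums in~\cite[Section~4.2]{BKS2026}.
The symmetry of the iterates of a symmetric bisymmetric operation is classical, and lists made of the two endpoints go back to~\cite{Kolmogorov1930}.
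The limit in Proposition~\ref{prop:scale} is modelled on H\"older's measurement of magnitudes~\cite{Holder1901}, and its use in Proposition~\ref{prop:equation} on the fact that monotone endomorphisms of a subgroup of $\R$ are multiplications by constants; see~\cite{Fuchs1963}.
Ordered bisymmetric structures are studied algebraically in~\cite{Fuchs1950} and~\cite[Chapter~6]{KLST}, under Archimedean hypotheses that we do not make.
Finally, the last step of Proposition~\ref{prop:regularity} adapts the idea of~\cite{BKS2021} that one bad interval produces uncountably many.

\section{Direct construction of the generator}\label{sec:generator}

In this section $M$ satisfies the hypotheses of Theorem~\ref{thm:main}.
We write $xy$ or $x\cdot y$ for $M(x,y)$; points of $I$ are never multiplied as real numbers.
Thus
\[ xx=x,\qquad (xy)(uv)=(xu)(yv). \]
If $x<y$, then $xy$ and $yx$ lie strictly between $xx=x$ and $yy=y$.
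So every subinterval of $I$ is closed under $M$.
Fix $a<b$ in $I$, let $K\coloneqq[a,b]$, and define
\[ x*y\coloneqq(ax)(ya),\qquad x,y\in K. \]

\begin{lem}\label{lem:star}
The operation $*$ is symmetric, bisymmetric and strictly increasing in each variable.
It satisfies $a*a=a$ and
\begin{equation}\label{eq:interchange}
 (xy)*(uv)=(x*u)(y*v).
\end{equation}
\end{lem}

\begin{proof}
Strict increase and $a*a=a$ are clear, and symmetry is the identity $(ax)(ya)=(ay)(xa)$.
Put $Lx=ax$ and $Rx=xa$, so that $x*y=Lx\cdot Ry$.
Since $a=aa$, bisymmetry gives $L(xy)=Lx\cdot Ly$ and $R(xy)=Rx\cdot Ry$.
In particular $LRx=Lx\cdot La=RLx$.
Now
\[ (xy)*(uv)=(Lx\cdot Ly)(Ru\cdot Rv)=(Lx\cdot Ru)(Ly\cdot Rv)=(x*u)(y*v). \]
Also $(x*y)*(u*v)=(LLx\cdot LRy)(LRu\cdot RRv)$, which is symmetric in $y$ and $u$ by the bisymmetry of $M$.
\end{proof}

A \emph{list} is a finite sequence in $K$ whose length is a power of $2$.
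The letters $m$ and $N$ will always denote powers of $2$.
The \emph{value} of a list is defined recursively by
\[ \val{x}\coloneqq x,\qquad \val{\bm x,\bm y}\coloneqq\val{\bm x}*\val{\bm y}, \]
where $x\in K$ and $\bm x,\bm y$ are lists of equal length.

\begin{lem}\label{lem:lists}
The value of a list is strictly increasing in each entry and does not depend on the order of the entries.
Moreover,
\begin{align}
 \val{\bm x_1,\ldots,\bm x_m}&=\bigl\langle\val{\bm x_1},\ldots,\val{\bm x_m}\bigr\rangle,\label{eq:blocks}\\
 \val{x_1y_1,\ldots,x_my_m}&=\val{x_1,\ldots,x_m}\cdot\val{y_1,\ldots,y_m}\label{eq:product}
\end{align}
for lists $\bm x_i$ of equal length and points $x_i,y_i\in K$.
\end{lem}

\begin{proof}
Strict increase, \eqref{eq:blocks} and \eqref{eq:product} follow at once by induction, the last using~\eqref{eq:interchange}.
Order is irrelevant for lists of length at most $2$.
Cut a longer list into quarters $\bm x_1,\ldots,\bm x_4$.
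Since $*$ is bisymmetric, its value is
\[ \val{\bm x_1,\bm x_2}*\val{\bm x_3,\bm x_4}=\val{\bm x_1,\bm x_3}*\val{\bm x_2,\bm x_4}. \]
By induction, we may therefore permute the entries freely within the union of quarters $2$ and $1$, of quarters $1$ and $3$, or of quarters $3$ and $4$.
These permutations generate all the others.
\end{proof}

Call $\psi:K\to\R$ a \emph{scale} if, for any two lists of equal length,
\[ \val{x_1,\ldots,x_m}\leq\val{y_1,\ldots,y_m}
 \quad\Longrightarrow\quad
 \sum_i\psi(x_i)\leq\sum_i\psi(y_i). \]
Equal values then give equal sums.
Taking $m=1$ shows that a scale is nondecreasing, but it is not required to be injective.

\begin{prop}\label{prop:scale}
There is a scale $\varphi$ with $\varphi(a)=0$ and $\varphi(b)=1$.
Every scale $\psi$ with $\psi(a)=0$ equals $\psi(b)\varphi$.
\end{prop}

\begin{proof}
Let $d_N(x)$ be the value of the list of $N$ copies of $x$.
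For $0\leq k\leq N$, let $e_N(k)$ be the value of a list of $k$ copies of $b$ and $N-k$ copies of $a$.
By Lemma~\ref{lem:lists}, the functions $d_N$ and $e_N$ are strictly increasing, and regrouping a list of length $mN$ gives
\begin{equation}\label{eq:regroup}
\begin{aligned}
 \val{e_N(k_1),\ldots,e_N(k_m)}&=e_{mN}(k_1+\cdots+k_m),\\
 \val{d_N(x_1),\ldots,d_N(x_m)}&=d_N(\val{x_1,\ldots,x_m}).
\end{aligned}
\end{equation}
As $e_N(0)\leq d_N(x)\leq e_N(N)$, there are a largest index $k_N(x)$ and a smallest index $l_N(x)$ with
\begin{equation}\label{eq:bracket}
 e_N(k_N(x))\leq d_N(x)\leq e_N(l_N(x)),
\end{equation}
and they differ by at most $1$.
We have $e_{2N}(2k_N(x))\leq d_N(x)*d_N(x)=d_{2N}(x)$, so $k_{2N}(x)\geq2k_N(x)$.
Thus $k_N(x)/N\in[0,1]$ is nondecreasing in $N$, and we may define
\[ \varphi(x)\coloneqq\lim_{N\to\infty}\frac{k_N(x)}N=\lim_{N\to\infty}\frac{l_N(x)}N. \]
Clearly $\varphi(a)=0$ and $\varphi(b)=1$.

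If $\bm x,\bm y$ have length $m$ and $\val{\bm x}\leq\val{\bm y}$, then \eqref{eq:regroup} and \eqref{eq:bracket} give
\[ e_{mN}\Bigl(\sum_ik_N(x_i)\Bigr)\leq d_N(\val{\bm x})\leq d_N(\val{\bm y})\leq e_{mN}\Bigl(\sum_il_N(y_i)\Bigr). \]
Hence $\sum_ik_N(x_i)\leq\sum_il_N(y_i)$.
Dividing by $N$ and letting $N\to\infty$ shows that $\varphi$ is a scale.

If $\psi$ is a scale with $\psi(a)=0$, then \eqref{eq:bracket} implies
\[ k_N(x)\psi(b)\leq N\psi(x)\leq l_N(x)\psi(b), \]
and the same passage to the limit gives $\psi(x)=\psi(b)\varphi(x)$.
\end{proof}

Let $\varphi:K\to[0,1]$ be this scale, and put $p\coloneqq\varphi(ba)$.

\begin{prop}\label{prop:equation}
For all $x,y\in K$,
\begin{equation}\label{eq:affine}
 \varphi(xy)=p\varphi(x)+(1-p)\varphi(y).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:product}, the value $\val{x_1a,\ldots,x_ma}=\val{\bm x}\cdot a$ increases with $\val{\bm x}$.
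So $x\mapsto\varphi(xa)$ is a scale vanishing at $a$, and Proposition~\ref{prop:scale} gives $\varphi(xa)=p\varphi(x)$.
In the same way, $\varphi(ay)=q\varphi(y)$ with $q=\varphi(ab)$.
By \eqref{eq:interchange} and the symmetry of $*$,
\[ (xy)*(aa)=(x*a)(y*a)=(x*a)(a*y)=(xa)*(ay). \]
Thus the lists $(xy,a)$ and $(xa,ay)$ have the same value, and therefore
\[ \varphi(xy)=\varphi(xa)+\varphi(ay)=p\varphi(x)+q\varphi(y). \]
Taking $x=y=b$ gives $p+q=1$.
\end{proof}

Only now do we use that $K$ is a real interval.

\begin{prop}\label{prop:regularity}
We have $0<p<1$, and $\varphi$ is continuous and strictly increasing.
\end{prop}

\begin{proof}
Suppose that $p=0$.
For each $y\in K$, equation \eqref{eq:affine} gives $\varphi(ay)=\varphi(by)$, so $\varphi$ is constant on $[ay,by]$.
This interval is a neighbourhood of $y$ in $K$, because $ay<y$ unless $y=a$, and $y<by$ unless $y=b$.
So $\varphi$ is locally constant on the connected set $K$, contrary to $\varphi(a)\neq\varphi(b)$.
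The case $p=1$ is excluded likewise, using $[ya,yb]$.

The closure of $\varphi(K)$ contains $0$ and $1$.
With any two points $s<t$ it contains, by \eqref{eq:affine}, the point $ps+(1-p)t$ strictly between them.
Hence it has no gap and equals $[0,1]$.
The nondecreasing function $\varphi$ therefore has no jumps: it is continuous, and $\varphi(K)=[0,1]$.

Suppose that $\varphi(u)=\varphi(v)$ for some $u<v$.
For each $y\in K$, equation \eqref{eq:affine} shows that $\varphi$ has the constant value $p\varphi(u)+(1-p)\varphi(y)$ on $[uy,vy]$.
This interval contains a rational number, since $uy<vy$.
Letting $y$ vary, we find that the countable set $\varphi(K\cap\Q)$ contains an interval of length $1-p>0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:equation} and~\ref{prop:regularity} give \eqref{eq:main} on $K$.
Let $\psi$ be any generator of $M$ on $K$, with weight $r\in(0,1)$, and subtract a constant so that $\psi(a)=0$.
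Then $\psi(x*y)=r(1-r)(\psi(x)+\psi(y))$, so
\[ \psi(\val{\bm x})=r^n(1-r)^n\sum_i\psi(x_i) \]
for lists of length $2^n$.
Hence $\psi$ is a scale, $\psi=\psi(b)\varphi$ with $\psi(b)>0$, and $r=\psi(ba)/\psi(b)=p$.
This proves uniqueness on $K$.

Now fix $x_0<x_1$ in $I$.
On each compact subinterval of $I$ containing these points, $M$ has exactly one representation whose generator takes the values $0$ at $x_0$ and $1$ at $x_1$.
By uniqueness on the intersection, any two of these representations have the same weight, and their generators agree where both are defined.
Every compact subset of $I$ lies in such a subinterval.
So the generators combine into a continuous strictly increasing function on $I$ satisfying \eqref{eq:main}, and this is the only representation on $I$ with the given normalization.
The inverse of the generator is continuous, and hence so is $M$.
\end{proof}

\section{Operations of higher arity}\label{sec:nary}

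As in Maksa~\cite{Maksa2002} and in~\cite[Section~4]{KissOkamura}, we pass to a binary operation by identifying variables.
Proposition~\ref{prop:scale} takes the place of the Jensen-type equation solved in those papers.

\begin{proof}[Proof of Theorem~\ref{thm:nary}]
Substitution shows that every operation \eqref{eq:nary} has the three stated properties, and it is evidently continuous.
Conversely, let $F$ have these properties, and put $xy=M(x,y)\coloneqq F(x,y,\ldots,y)$.
Bisymmetry for the matrix with rows $(x_i,y_i,\ldots,y_i)$ reads
\begin{equation}\label{eq:F-hom}
 F(x_1y_1,\ldots,x_ny_n)=F(x_1,\ldots,x_n)\cdot F(y_1,\ldots,y_n).
\end{equation}
The case $x_2=\cdots=x_n$, $y_2=\cdots=y_n$ says that $M$ is bisymmetric.
It is also reflexive and strictly increasing in each variable, so Section~\ref{sec:generator} applies.
We keep its notation $K$, $*$ and $\varphi$, noting that $F(K^n)\subset K$.

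From \eqref{eq:F-hom} and $F(a,\ldots,a)=a$ we get
\[ F(x_1*y_1,\ldots,x_n*y_n)=F(x_1,\ldots,x_n)*F(y_1,\ldots,y_n). \]
Let $F_i(x)\coloneqq F(a,\ldots,a,x,a,\ldots,a)$, with $x$ in position $i$.
Since $*$ is symmetric and $a*a=a$, the last identity yields
\begin{align*}
 F_i(x*y)&=F_i(x)*F_i(y),\\
 F(x_1,\ldots,x_i,a,\ldots,a)*a&=F(x_1,\ldots,x_{i-1},a,\ldots,a)*F_i(x_i).
\end{align*}
As $F_i$ is increasing, the first line shows that $\varphi\circ F_i$ is a scale.
It vanishes at $a$, so it equals $\lambda_i\varphi$ with $\lambda_i=\varphi(F_i(b))>0$.
The second line equates the values of two lists of length $2$.
Applying the scale $\varphi$ and summing over $i$, we obtain
\[ \varphi(F(x_1,\ldots,x_n))=\sum_i\lambda_i\varphi(x_i),\qquad x_1,\ldots,x_n\in K. \]
Taking all $x_i=b$ gives $\sum_i\lambda_i=1$.
The formula is therefore invariant under affine changes of $\varphi$, so it holds with a fixed generator of $M$ on $I$ in place of $\varphi$.
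Varying one coordinate shows that the generator determines the $\lambda_i$, and that they do not change when $K$ is enlarged.
This proves \eqref{eq:nary} on $I^n$.
Every generator of $F$ is also a generator of $M$, so uniqueness follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Propositions~\ref{prop:scale} and~\ref{prop:equation} hold, with the same proofs, on any linearly ordered set $K$ with endpoints $a<b$.
Proposition~\ref{prop:regularity} uses two more properties of a real interval: it is connected, and it has a countable dense subset.
Two examples show what can happen on other ordered sets.

On the unit interval of an ordered field with a positive infinitesimal $\varepsilon$, let $M(x,y)=\varepsilon x+(1-\varepsilon)y$.
Then $\varphi$ is the standard part and $p=0$.
On the lexicographically ordered square $[0,1]^2$, which is connected but not separable, let $M$ be the coordinatewise arithmetic mean.
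Then $p=1/2$ and $\varphi$ is the first coordinate, which is continuous but not injective.

\end{document}
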